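\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Scale-free percolation mixing time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In scale-free percolation on the torus of size $N$, the vertices carry independent weights with tail index $\tau-1$ and the linking probabilities decay in the distance with exponent $\alpha$. Cipriani and Salvi found a phase diagram for the mixing time of the simple random walk on this graph. We prove it again by short, elementary arguments. In the main phase, where the mixing time has order $N^{\alpha(\tau-1)-1}$, their bootstrap is replaced by two observations: a vertex of large degree can share its stationary mass with the vertices around it, and every long enough arc contains a neighbour of the heaviest vertex. The slowly varying correction becomes a power of $\log N$, and we also obtain the upper bound they conjectured for $1<\alpha<2$, $\tau>2$.
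\end{abstract}

\maketitle

\section{Introduction}
This article gives a short proof of the estimates of Cipriani and Salvi \cite{CS} on the mixing time of scale-free percolation in dimension one.

\subsection{Scale-free percolation}
Scale-free percolation (SFP) was introduced in \cite{DHH} as a spatial random graph with heavy-tailed degrees. Vertices receive independent weights $W_x$ with tail index $\tau-1$, and two vertices at distance $d$ are linked with probability $1-\exp\{-W_xW_yd^{-\alpha}\}$. If all weights equal $1$, this is long-range percolation. With random weights, the geometry of the graph is strongly affected by hubs, whose influence is measured by $\gamma:=\alpha(\tau-1)$.

\subsection{Random walks on spatial random graphs}
For long-range percolation on the torus of size $N$, Benjamini, Berger and Yadin \cite{BBY} showed that the mixing time is $N^{\alpha-1}$ up to logarithms if $1<\alpha<2$, and at least of order $N^2$ if $\alpha>2$. The diffusive regime has recently been treated in all dimensions in \cite{MS}. For random hyperbolic graphs, which are close relatives of SFP, Kiwi and Mitsche \cite{KM} found the spectral gap up to logarithms by routing a flow through the core of the graph.

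The closest work is \cite{CS}, which contains the only proof for SFP that we know of. Its central result is that the mixing time is $N^{\gamma-1}$, up to a slowly varying factor, when $1<\gamma<2$ and $\tau<2$. The upper bound is obtained by collapsing arcs to points, coupling the collapsed graph with a second SFP having $\gamma<1$, analysing that model, and lifting an optimal flow back. The stationary masses of the arcs are then controlled with Fuk--Nagaev inequalities.

\subsection{Our contribution}
We prove the four theorems of \cite{CS} without using any result of that paper. Up to powers of $\log N$, the mixing time is
\begin{enumerate}[label=(\roman*)]
\item of order $1$ if $\gamma<1$ (Theorem \ref{thm:fast});
\item of order $N^{\gamma-1}$ if $1<\gamma<2$ and $\tau<2$ (Theorem \ref{thm:main});
\item of order $N^{\alpha-1}$ if $1<\alpha<2$ and $\tau>2$ (Theorem \ref{thm:lrp});
\item of order $N^2$ if $\alpha>2$ and $\gamma>2$ (Theorem \ref{thm:diff}).
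\end{enumerate}
The main simplification concerns (ii). Its upper bound follows from Lemma \ref{lem:spread} and Proposition \ref{prop:hubs}, whose only probabilistic tools are Chernoff's bound and union bounds. In particular it does not rely on (i). The result is also stronger: it holds almost surely and with a polylogarithmic correction. The upper bound in (iii) is Conjecture 1.1 of \cite{CS}. It is the one statement for which we quote a theorem on random graphs, namely that of \cite{BBY}.

\subsection{Techniques and outline of the paper}
Section \ref{sec:model} contains the model and the statements. The proofs are organized as follows.
\begin{itemize}[leftmargin=*]
\item \emph{Removing the degrees, Section \ref{sec:prelim}.} The stationary measure is very uneven. However, a fixed fraction of the neighbours of a hub $x$ lie within distance $W_x^{1/\alpha}$ of it, and these balls overlap little. Spreading the mass of $x$ over its ball replaces the stationary measure by the counting measure, at the cost of one logarithm. This step is the key one, and we have not seen it used before.
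\item \emph{Upper bound of (i), Section \ref{sec:fast}.} As in \cite{CS}, we sort the vertices by weight and bound the Cheeger constant. A single telescoping estimate takes the place of the case analysis and of the auxiliary graph used there.
\item \emph{Upper bound of (ii), Section \ref{sec:main}.} We cut the torus into arcs of length about $N^{\gamma-1}$, following \cite{BBY,CS}. Inside an arc we move along locally heaviest vertices, an idea from \cite{DHH} that also appears in \cite{CS}. The heaviest vertex of each arc turns out to be adjacent to the heaviest vertex of the torus. Hence one path per vertex and the Cauchy--Schwarz argument of \cite{DS} suffice.
\item \emph{Remaining bounds, Sections \ref{sec:other} and \ref{sec:lower}.} The upper bounds of (iii) and (iv) follow quickly from Section \ref{sec:prelim}. The lower bounds come from two test functions. They are adapted from the bottleneck and cut-point arguments of \cite{BB,BBY,CS}.
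\end{itemize}
The proof of (ii) is contained in Sections \ref{sec:prelim}, \ref{sec:main} and \ref{sec:lower}. The appendix only serves to justify the correction of a misprint (Remark \ref{rem:sign}).

\section{Model and results}\label{sec:model}

\subsection{Scale-free percolation on the torus}
Fix $\alpha>0$ and $\tau>1$, and put
\[
\beta:=\tau-1,\qquad \gamma:=\alpha\beta,\qquad \sigma:=\alpha\wedge\gamma .
\]
Let $(W_x)_{x\in\Z}$ be i.i.d.\ with $\P(W_x\ge t)=t^{-\beta}$ for $t\ge1$. Let $\xi_{xy}$, indexed by unordered pairs of integers, be i.i.d.\ exponential variables of mean one, independent of the weights. On $\T_N=\{1,\dots,N\}$ we use the distance $\|x-y\|=|x-y|\wedge(N-|x-y|)$. Distinct $x,y\in\T_N$ are adjacent in the graph $G_N$, written $x\leftrightarrow y$, if
\[
\|x-y\|=1\qquad\text{or}\qquad \xi_{xy}\le W_xW_y\|x-y\|^{-\alpha}.
\]
Given the weights, edges are thus independent, and a pair at distance $d\ge2$ is linked with probability $1-\exp\{-W_xW_yd^{-\alpha}\}$. We write $D_x$ for the degree of $x$, $D_S:=\sum_{x\in S}D_x$, and $\partial S$ for the set of edges with exactly one endpoint in $S$.

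\subsection{The random walk and its mixing time}
The lazy simple random walk has $P(x,x)=1/2$ and $P(x,y)=1/(2D_x)$ for $y\leftrightarrow x$. It is reversible with respect to $\pi(x)=D_x/D_{\T_N}$, and its mixing time is
\[
\tmix(G_N):=\inf\big\{t:\ \max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}<\tfrac14\big\}.
\]

\subsection{Main results}

\begin{theorem}\label{thm:fast}
Let $\gamma<1$. There is $C>0$ such that, almost surely for all large $N$,
\[
\tmix(G_N)\le C(\log N)^7 .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $1<\gamma<2$ and $1<\tau<2$. There is $C>0$ such that, almost surely for all large $N$,
\[
N^{\gamma-1}(\log N)^{-3}\le\tmix(G_N)\le N^{\gamma-1}(\log N)^{C}.
\]
\end{theorem}

\begin{theorem}\label{thm:lrp}
Let $1<\alpha<2$ and $\tau>2$. Almost surely for all large $N$,
\[
\tmix(G_N)\ge N^{\alpha-1}(\log N)^{-3}.
\]
Moreover, there is $C>0$ such that $\P\big(\tmix(G_N)\le N^{\alpha-1}(\log N)^C\big)\to1$.
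\end{theorem}

\begin{theorem}\label{thm:diff}
Let $\alpha>2$ and $\gamma>2$. There are $c,C>0$ such that, almost surely for all large $N$,
\[
cN^2\le\tmix(G_N)\le CN^2(\log N)^2 .
\]
\end{theorem}

\begin{remark}\label{rem:sign}
These statements correspond to Theorems 2.2--2.5 of \cite{CS}. There, the lower bounds of phases (ii) and (iii) are printed with a factor $(\log N)^c$, $c>0$, although both are deduced from Proposition 8.1 of that paper, which gives $(\log N)^{-3}$. We take the sign to be a misprint and prove the bounds with $(\log N)^{-3}$. For phase (ii), Appendix \ref{app} shows that the statement with a positive exponent is false.
\end{remark}

\begin{remark}
The almost sure upper bounds have summable failure probabilities, so they hold under every coupling of the graphs $G_N$. The almost sure lower bounds refer to the natural coupling above. None is specified in \cite{CS}, but one is needed: see Remark \ref{rem:coupling}.
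\end{remark}

\subsection{Notation}
The positive constants $c,C$ depend only on $\alpha$ and $\tau$ and may change between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$, and $N$ is always assumed large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-2})$. By the Borel--Cantelli lemma, it then holds almost surely for all large $N$. An \emph{arc} is a nonempty set of consecutive vertices of $\T_N$, possibly $\T_N$ itself. The letters $W,W'$ denote independent copies of $W_1$.

\section{Preliminary results}\label{sec:prelim}

\subsection{The relaxation time}
For $f:\T_N\to\R$ let
\[
\cE(f):=\sum_{\{x,y\}\text{ edge of }G_N}(f(x)-f(y))^2,
\]
and let $\cE_J(f)$ be the same sum restricted to edges with both endpoints in $J$. The relaxation time, that is, the inverse spectral gap of $P$, is
\begin{equation}\label{eq:var}
\trel=2\max_{f\text{ nonconstant}}\ \frac{\min_{v\in\R}\sum_xD_x(f(x)-v)^2}{\cE(f)} .
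\end{equation}
We use two standard facts, valid for any connected graph on $N$ vertices \cite[Theorems 12.4, 12.5 and 13.10]{LP}. First, since $\min_x\pi(x)\ge N^{-2}$,
\begin{equation}\label{eq:mixrel}
(\trel-1)\log2\le\tmix\le3\,\trel\log N .
\end{equation}
Second, by Cheeger's inequality,
\begin{equation}\label{eq:cheeger}
D_S\wedge D_{S^c}\le K|\partial S|\ \text{ for all }S\qquad\Longrightarrow\qquad\trel\le8K^2 .
\end{equation}

\subsection{Chernoff's bound}
If $X$ is a sum of independent Bernoulli variables and $\mu=\E X$, then $\E\e^X\le\e^{2\mu}$ and $\E\e^{-X}\le\e^{-\mu/2}$. Therefore, for $t>0$,
\begin{equation}\label{eq:chernoff}
\P(X\ge2\mu+t)\le\e^{-t},\qquad\P(X\le\mu/2-t)\le\e^{-t}.
\end{equation}
Unless stated otherwise, we apply this with $t=3\log N$ and a union bound over at most $N$ variables.

\subsection{Removing the degrees}

\begin{lemma}\label{lem:spread}
Let $\sigma>1$. W.o.p., every $g:\T_N\to\R$ satisfies
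\begin{equation}\label{eq:spread}
\sum_xD_x\,g(x)^2\le C\,\cE(g)+C\log N\sum_xg(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $r_x:=W_x^{1/\alpha}\ge1$ and
\[
B_x:=\{y:\ y\leftrightarrow x,\ \|x-y\|\le r_x\},\qquad
A_y:=\#\{x\ne y:\ \|x-y\|\le r_x\}.
\]
We claim that, w.o.p., for all $x$ and $y$,
\begin{equation}\label{eq:two}
A_y\le C\log N,\qquad D_x\le C(|B_x|+\log N).
\end{equation}
The variable $A_y$ is a sum of independent indicators with mean at most $2\sum_{d\ge1}d^{-\gamma}<\infty$, so the first bound follows from \eqref{eq:chernoff}.

The second bound is trivial if $r_x\ge N/2$, because then $D_x=|B_x|$. Otherwise, condition on $W_x$, which makes the edges at $x$ independent. As $\sigma>1$, we can fix $\theta$ with $1/\alpha<\theta<\beta\wedge1$. A vertex at distance $d$ is linked to $x$ with probability at least $1/2$ if $d\le r_x$. If $d>r_x$, the probability is at most $\E[W^\theta](r_x/d)^{\alpha\theta}$, since $1-\e^{-u}\le u^\theta$. Thus
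\[
\E\big[|B_x|\bigm|W_x\big]\ge\lfloor r_x\rfloor\ge r_x/2,\qquad
\E\big[D_x-|B_x|\bigm|W_x\big]\le C\sum_{d>r_x}(r_x/d)^{\alpha\theta}\le Cr_x ,
\]
and \eqref{eq:chernoff} gives the second bound.

Now sum the inequality $g(x)^2\le2(g(x)-g(y))^2+2g(y)^2$ over all $x$ and all $y\in B_x$. Each edge occurs at most twice, and each $y$ lies in at most $A_y$ of the sets $B_x$. Hence
\begin{equation}\label{eq:share}
\sum_x|B_x|\,g(x)^2\le4\,\cE(g)+2\sum_yA_y\,g(y)^2 .
\end{equation}
Together with \eqref{eq:two}, this proves \eqref{eq:spread}.
\end{proof}

Apply \eqref{eq:spread} to $g=f-v$ and use \eqref{eq:var} and \eqref{eq:mixrel}. On the event of Lemma \ref{lem:spread} we get, for every $K\ge1$,
\begin{equation}\label{eq:criterion}
\min_{v\in\R}\sum_x(f(x)-v)^2\le K\cE(f)\ \text{ for all }f
\quad\Longrightarrow\quad\tmix(G_N)\le CK(\log N)^2 .
\end{equation}
The hypothesis of \eqref{eq:criterion} does not involve the degrees, so it can be checked on any spanning subgraph.

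\section{Case $\gamma<1$: proof of Theorem \ref{thm:fast}}\label{sec:fast}
Let $m:=\lfloor\alpha\log_2N\rfloor$. For $0\le j,s\le m$ define
\[
V_j:=\{x\in\T_N:\ W_x\ge2^j\},\qquad b_s:=N^{2-\alpha}2^{s(1-\beta)} .
\]
Since $\E|V_j|=N2^{-j\beta}\ge N^{1-\gamma}$, w.o.p.\ we have $|V_j|\asymp N2^{-j\beta}$ for all $j$, and we assume this from now on. For a set $S$ with $1\le|S|\le N/2$, put
\[
a_j:=\frac{|S\cap V_j|}{|V_j|},\qquad Q:=\E\big[|\partial S|\bigm|(W_x)_x\big].
\]
We bound $|\partial S|$ from below and $D_S$ from above in terms of the products $a_jb_s$.

\subsection{The boundary}
If $j+k\le m$, distinct vertices $x\in V_j$ and $y\in V_k$ are linked with conditional probability at least $2^{j+k-1}N^{-\alpha}$. Counting the pairs with exactly one vertex in $S$ gives
\[
a_j(1-a_k)+a_k(1-a_j)\le CQ/b_{j+k}.
\]
The left-hand side is at least $|a_j-a_k|$. For $j=0$ it is also at least $a_0$, because $a_0=|S|/N\le1/2$.

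Fix $s\le m$. The pair $(0,s)$ gives $a_0\le CQ/b_s$. For $1\le j\le s$, compare both $a_j$ and $a_{j-1}$ with $a_{s-j}$. As $b_{s-1}\asymp b_s$, this gives $|a_j-a_{j-1}|\le CQ/b_s$. Summing these increments,
\begin{equation}\label{eq:telescope}
a_jb_s\le CQ\log N\qquad(0\le j\le s\le m).
\end{equation}
Taking $j=0$ and $s=m$, where $b_m\asymp N^{2-\gamma}$, we find $Q\ge c|S|N^{1-\gamma}/\log N\ge16|S|\log N$. By \eqref{eq:chernoff} with $t=Q/4$, the conditional probability that $|\partial S|\le Q/4$ is at most $N^{-4|S|}$. There are at most $N^k$ sets of size $k$, so w.o.p.\ $|\partial S|\ge Q/4$ for all such $S$ simultaneously.

\subsection{The volume}
Let
\[
\varphi(u):=\E[1\wedge uW]=\int_0^1\big(1\wedge(u/t)^\beta\big)\,{\rm d}t .
\]
The integral shows that $\varphi(\rho u)\le\rho^\beta\varphi(u)$ for $\rho\ge1$. Since $\gamma<1$,
\[
\E[D_x\mid W_x]\le2+2\varphi(W_xN^{-\alpha})\sum_{d\le N}(N/d)^\gamma\le2+CN\varphi(W_xN^{-\alpha}).
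\]
Let $j\le m$ be the largest index with $x\in V_j$. For every $w\ge1$,
\[
1\wedge(W_xwN^{-\alpha})\le4N^{-\alpha}\sum_{k=0}^{m-j}2^{j+k}\one_{\{w\ge2^k\}} .
\]
Indeed, consider the largest $k$ that contributes to the sum. If $j+k=m$, its contribution to the right-hand side exceeds $1$. If not, then $W_xw<2^{j+k+2}$. Averaging over $w=W$ yields $N\varphi(W_xN^{-\alpha})\le4\Delta_j$, where
\[
\Delta_j:=N^{1-\alpha}\sum_{k=0}^{m-j}2^{j+k-k\beta}\asymp\frac1{|V_j|}\sum_{s=j}^mb_s .
\]
The last summand shows that $\Delta_j\ge N^{1-\gamma}/2$. By \eqref{eq:chernoff}, applied conditionally on $W_x$, w.o.p.\ $D_x\le C\Delta_j$ for every $x$. With \eqref{eq:telescope} we conclude that
\[
D_S\le C\sum_{j=0}^m|S\cap V_j|\,\Delta_j\le C\sum_{0\le j\le s\le m}a_jb_s\le C(\log N)^3Q\le C(\log N)^3|\partial S| .
\]
One side of every cut has at most $N/2$ vertices, so \eqref{eq:cheeger} and \eqref{eq:mixrel} prove the theorem.\qed

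\section{Case $1<\tau<2$, $1<\gamma<2$: upper bound of Theorem \ref{thm:main}}\label{sec:main}
For an arc $J$, let $h(J)$ be its vertex of largest weight, which is almost surely unique.

\begin{proposition}\label{prop:hubs}
Let $1<\gamma<2$. W.o.p., for every arc $J$ and every $f$,
\[
\sum_{x\in J}\big(f(x)-f(h(J))\big)^2\le|J|^{\gamma-1}(\log N)^C\,\cE_J(f).
\]
\end{proposition}

In the present phase $\sigma=\gamma>1$. The upper bound of Theorem \ref{thm:main} therefore follows from the case $J=\T_N$ and \eqref{eq:criterion}.

\begin{proof}
Set $\lambda:=4\log N$. W.o.p.\ the following two properties hold.
\begin{enumerate}[label=(\alph*)]
\item Every arc $I$ satisfies $W_{h(I)}^\beta\ge|I|/\lambda$.
\item Any two vertices with $W_xW_y\ge\lambda\|x-y\|^\alpha$ are adjacent.
\end{enumerate}
Indeed, (a) is trivial if $|I|\le\lambda$, and otherwise it fails for a given arc with probability $(1-\lambda/|I|)^{|I|}\le N^{-4}$. Property (b) fails for a given pair with probability at most $\e^{-\lambda}=N^{-4}$. There are at most $N^2$ arcs and $N^2$ pairs.

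The rest of the proof is deterministic. With $\Lambda:=\lambda^{2+\beta}$, any two arcs $I,J$ obey the rule
\begin{equation}\label{eq:rule}
I\subseteq J,\quad|I|\ge\Lambda|J|^{\gamma-1}\qquad\Longrightarrow\qquad h(I)=h(J)\ \text{ or }\ h(I)\leftrightarrow h(J).
\end{equation}
This follows from (b), because (a) gives $(W_{h(I)}W_{h(J)})^\beta\ge|I||J|/\lambda^2\ge(\lambda|J|^\alpha)^\beta$. We use the rule twice.

\smallskip
\emph{Short paths inside an arc.} Let $\ell_0:=(2\Lambda)^{1/(2-\gamma)}$, and let $x$ be a vertex of an arc $I$. If $|I|\ge\ell_0$, choose an arc $I'\subseteq I$ containing $x$ with $|I'|=\lceil|I|/2\rceil$. Then $|I'|\ge\Lambda|I|^{\gamma-1}$, so we can go from $h(I)$ to $h(I')$ in at most one step. Repeat until the current arc has fewer than $\ell_0$ vertices, and then reach $x$ along nearest-neighbour edges. This joins $h(I)$ to $x$ inside $I$ in at most $\ell:=\lceil\log_2N\rceil+\ell_0$ steps.

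\smallskip
\emph{One more step to the top.} Let $L:=\lceil\Lambda|J|^{\gamma-1}\rceil$. Cut $J$ into arcs $I$ with $L\le|I|<2L$; if $|J|<L$, keep $J$ as the only piece. Let $F_I$ consist of the edges inside $I$ and, if $h(I)\ne h(J)$, the edge $\{h(I),h(J)\}$ provided by \eqref{eq:rule}. The sets $F_I$ are pairwise disjoint, and each $x\in I$ is joined to $h(J)$ by a simple path of at most $\ell+1$ edges of $F_I$. By the Cauchy--Schwarz inequality,
\[
\big(f(x)-f(h(J))\big)^2\le(\ell+1)\sum_{\{y,z\}\in F_I}(f(y)-f(z))^2 .
\]
Summing over $x\in I$ and then over $I$ gives the bound $2L(\ell+1)\cE_J(f)$, as required.
\end{proof}

\section{Upper bounds of Theorems \ref{thm:lrp} and \ref{thm:diff}}\label{sec:other}
In both phases $\sigma>1$, so \eqref{eq:criterion} is available.

\subsection{Case $1<\alpha<2$, $\tau>2$}
Let $H_N$ be constructed like $G_N$, with the same $\xi_{xy}$ but with all weights equal to $1$. Then $H_N\subseteq G_N$. By \cite[Proposition 2.1]{BBY}, for $1<\alpha<2$ the lazy walk on $H_N$ has mixing time at most $N^{\alpha-1}(\log N)^C$ with probability tending to one. By \eqref{eq:mixrel}, a bound of the same form holds for its relaxation time. Degrees in $H_N$ are at least $1$, and adding edges can only increase $\cE(f)$. Hence \eqref{eq:var}, applied to $H_N$, verifies the hypothesis of \eqref{eq:criterion} with $K=N^{\alpha-1}(\log N)^C$.\qed

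\subsection{Case $\alpha>2$, $\gamma>2$}
The Cauchy--Schwarz inequality along the nearest-neighbour edges gives $(f(x)-f(1))^2\le N\cE(f)$. So \eqref{eq:criterion} applies with $K=N^2$.\qed

\section{Lower bounds}\label{sec:lower}
To treat all $N$ at once, we compare $G_N$ with a fixed graph $G_\infty$ on $\Z$. In $G_\infty$, distinct $x$ and $y$ are adjacent if $|x-y|=1$ or $\xi_{xy}\le8^\alpha W_xW_y|x-y|^{-\alpha}$. Given $N$, let $n=2^k$ satisfy $4n\le N<8n$, and put $S:=\{n+1,\dots,2n\}$. For $x\in S$ and $y\in\T_N$ we have $N-|x-y|>n>|x-y|/8$. Consequently,
\begin{equation}\label{eq:dominate}
\text{every edge of $G_N$ with an endpoint in $S$ is an edge of $G_\infty$.}
\end{equation}
Let $p(d)$ be the probability that $0$ and $d$ are adjacent in $G_\infty$. Since $\beta\log W$ is a standard exponential variable, $\P(WW'>t)=t^{-\beta}(1+\beta\log t)$ for $t\ge1$. Thus, for $d\ge2$,
\begin{equation}\label{eq:p}
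p(d)\le8^\alpha\,\E\big[1\wedge WW'd^{-\alpha}\big]=\Big(\frac8d\Big)^\alpha\int_0^{d^\alpha}\P(WW'>t)\,{\rm d}t\le
\begin{cases}Cd^{-\sigma}\log d,&\tau\ne2,\\ Cd^{-\sigma}(\log d)^2,&\tau=2.\end{cases}
\end{equation}

\subsection{Lower bounds of Theorems \ref{thm:main} and \ref{thm:lrp}}
Here $1<\sigma<2$ and $\tau\ne2$. The number $Z_n$ of edges of $G_\infty$ leaving $S$ satisfies
\[
\E Z_n\le2\sum_{d\ge1}(d\wedge n)\,p(d)\le Cn^{2-\sigma}\log n .
\]
By Markov's inequality, $\P\big(Z_n>n^{2-\sigma}(\log n)^{5/2}\big)\le Ck^{-3/2}$, which is summable in $k$. So, almost surely, $Z_n\le n^{2-\sigma}(\log n)^{5/2}$ for all large $k$.

Take $f=\one_S$ in \eqref{eq:var}. The numerator is at least $n(N-n)/N\ge n/2$, and $\cE(f)\le Z_n$ by \eqref{eq:dominate}. Hence $\trel\ge cN^{\sigma-1}(\log N)^{-5/2}$, and \eqref{eq:mixrel} gives both lower bounds.\qed

\subsection{Lower bound of Theorem \ref{thm:diff}}
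Now $\sigma>2$, so by \eqref{eq:p} there is an integer $R$ with $\sum_{d>R}d\,p(d)\le1/4$. Call $z\in\Z$ \emph{good} if every edge $\{x,y\}$ of $G_\infty$ with $x\le z<y$ has $y-x\le R$. Each $z$ is good with probability at least $3/4$. The family $(W_x,(\xi_{x,x+d})_{d\ge1})_{x\in\Z}$ is i.i.d., so the ergodic theorem applies. Almost surely for large $n$, the set $S$ therefore contains good points $z_1<\dots<z_{2q}$, where $q:=n/4$. Define
\[
f(x):=\#\{i\le q:\ z_i<x\}-\#\{i>q:\ z_i<x\}.
\]
This function vanishes outside $S$, satisfies $|f(x)-f(y)|\le|x-y|$, and takes each of the values $0,1,\dots,q$. The numerator in \eqref{eq:var} is thus at least $\min_v\sum_{i=0}^q(i-v)^2\ge q^3/12$.

Suppose that $x<y$ are adjacent in $G_N$ and $f(x)\ne f(y)$. Then $x$ or $y$ lies in $S$, and $x\le z_i<y$ for some $i$. By \eqref{eq:dominate}, $y-x\le R$. There are at most $RN$ such pairs, so $\cE(f)\le R^3N$. It follows that $\trel\ge cN^2$, and \eqref{eq:mixrel} completes the proof.\qed

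\begin{remark}\label{rem:coupling}
If the graphs $G_N$ were sampled independently, the almost sure lower bound of Theorem \ref{thm:lrp} would fail for $\gamma<2$. The probability that some weight exceeds $4N^\alpha\log N$ is of order $N^{1-\gamma}(\log N)^{-\beta}$, so this would occur infinitely often. By property (b) of Section \ref{sec:main}, such a vertex is adjacent to all the others, and \eqref{eq:criterion} then applies with $K=1$.
\end{remark}

\appendix
\section{The sign of the logarithmic exponent}\label{app}
Nothing in this appendix is used in the proofs above. Its purpose is to show that, in Theorem \ref{thm:main}, no lower bound with a positive power of $\log N$ can hold with probability tending to one.

\begin{proposition}
Let $1<\gamma<2$ and $1<\tau<2$. Then $\tmix(G_N)\le CN^{\gamma-1}\log\log N$ with probability at least $1/2-o(1)$.
\end{proposition}

\begin{proof}
Write $T:=N^{\gamma-1}$, $o:=h(\T_N)$ and $\lambda:=4\log N$. Cut $\T_N$ into $M:=\lfloor(\log N)^\kappa\rfloor$ arcs $J$ with $N/(2M)\le|J|\le2N/M$. Fix $\kappa$ so large that $(N/|J|)^{\gamma-1}\ge\lambda^{1+\beta}$ and that Proposition \ref{prop:hubs} gives, for all $f$,
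\begin{equation}\label{eq:local}
\sum_J\sum_{x\in J}\big(f(x)-f(h(J))\big)^2\le T(\log N)^{-2}\,\cE(f).
\end{equation}
We work on the event $\{W_o^\beta\ge N\}$, whose probability is at least $1/2$, and discard events of probability $o(1)$ as we go.

\smallskip
\emph{Step 1: the mass of the arcs.} In the notation of Lemma \ref{lem:spread}, let $\mu_y:=(D_y+A_y)\wedge\log N$. By \eqref{eq:two}, $D_x\le C(|B_x|+\mu_x)$ and $A_y\le C\mu_y$. So \eqref{eq:share} yields
\begin{equation}\label{eq:mu}
\sum_xD_x\,g(x)^2\le C\,\cE(g)+C\sum_y\mu_y\,g(y)^2 .
\end{equation}
Define $\mu_y'$ like $\mu_y$, but counting only vertices within distance $\sqrt N$ of $y$. A vertex at distance $d$ contributes at most $Cd^{-\alpha\theta}$ to $\E[D_y+A_y]$. Hence $\E\mu'_y\le C$ and $\E\sum_y(\mu_y-\mu_y')\le CN^{1-(\alpha\theta-1)/2}=o(N/M)$. Moreover, $\mu'_y$ and $\mu'_z$ are independent if $\|y-z\|>2\sqrt N$, so $\sum_{y\in J}\mu'_y$ has variance at most $CN^{3/2}(\log N)^2$. By the inequalities of Markov and Chebyshev, we may assume that
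\begin{equation}\label{eq:mass}
\sum_{y\in J}\mu_y\le CN/M\qquad\text{for each of the $M$ arcs $J$.}
\end{equation}

\emph{Step 2: $\trel\le CT$.} By \eqref{eq:chernoff}, each $J$ contains at least $cN/(MT)$ vertices $y\notin\{o,h(J)\}$ with $W_y^\beta\ge T$. All of them are adjacent to $h(J)$ by (a) and (b), since $T|J|/\lambda\ge(\lambda|J|^\alpha)^\beta$. They also satisfy $W_yW_o\ge N^\alpha$. So, given the weights, they are linked to $o$ independently with probability at least $1/2$. By \eqref{eq:chernoff} again, there are at least $cN/(MT)$ paths $h(J)\leftrightarrow y\leftrightarrow o$ with $y\in J$. Taken over all $J$, these paths use each edge at most twice, whence
\[
\frac NM\sum_J\big(f(h(J))-f(o)\big)^2\le CT\,\cE(f).
\]
Now take $g=f-f(o)$ in \eqref{eq:mu}, and for $y\in J$ use $g(y)^2\le2(f(y)-f(h(J)))^2+2g(h(J))^2$. The first terms are controlled by \eqref{eq:local} and $\mu_y\le\log N$, and the second by \eqref{eq:mass} and the last display. This gives $\trel\le CT$.

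\smallskip
\emph{Step 3: mixing.} Fix $x$, and let $g_t(y):=P^t(x,y)/D_y$ and $u_t:=\sum_yD_yg_t(y)^2$. Then $u_0\le1$, $\sum_yg_t(y)\le1$ and $g_{t+1}=Pg_t$. Since $P$ has its spectrum in $[0,1]$, we have $u_t-u_{t+1}\ge\cE(g_t)/2$.

Inequality \eqref{eq:local} remains true if $f(h(J))$ is replaced by the average of $f$ over $J$. Therefore $\sum_yg_t(y)^2\le T(\log N)^{-2}\cE(g_t)+2M/N$, and Lemma \ref{lem:spread} gives, for some constant $C_1\ge1$,
\[
u_t\le\frac{C_1T}{\log N}\,(u_t-u_{t+1})+\frac{C_1M\log N}N .
\]
As long as $u_t>2C_1M(\log N)/N$, we thus have $u_{t+1}\le\big(1-\frac{\log N}{2C_1T}\big)u_t$. So $u_{t_0}\le2C_1M(\log N)/N$ at time $t_0:=\lceil2C_1T\rceil$. Also $D_{\T_N}\le CN\log N$, by \eqref{eq:spread} with $g\equiv1$. Hence
\[
4\|P^{t_0+t}(x,\cdot)-\pi\|_{\rm TV}^2\le\e^{-2t/\trel}\,D_{\T_N}\,u_{t_0}\le C\e^{-2t/\trel}(\log N)^{\kappa+2}.
\]
By Step 2, the right-hand side is less than $1/4$ for some $t\le CT\log\log N$ that does not depend on $x$.
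\end{proof}

\end{document}
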